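\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\va}{{\bf a}}
\newcommand{\vf}{{\bf f}}
\newcommand{\vh}{{\bf h}}
\newcommand{\vk}{{\bf k}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vr}{{\bf r}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vF}{{\bf F}}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Lifetime of the hydrogen atom in Stochastic Electrodynamics\\[1mm]
\large Relativistic effects to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations by Nieuwenhuizen and Liska indicate that the hydrogen atom of stochastic electrodynamics (SED) ionises even when the leading relativistic corrections are included. It has been objected that a fully relativistic treatment would yield a ground state. We decide this question for a spinless electron within the weak-coupling, orbit-averaged Fokker--Planck equation, keeping exact relativistic orbits, all multipoles and all frequencies. For every nuclear charge $Z$ and every initial orbit the mean lifetime is proved to be finite. The atom ionises, apart from a probability of capture by the nucleus that is bounded by a positive power of $Z\alpha$. Forbidding the plunging orbits or cutting off the noise does not restore a stationary state. In the non-relativistic limit ionisation is certain, and the conjectured ground state of hydrogen lives on average less than 2.2 ns.
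\end{abstract}

\section{Introduction}

Stochastic Electrodynamics (SED) aims to obtain quantum behaviour from classical charges in a random field with energy $\frac12\hbar\om$ per mode \cite{book}. It succeeds for many linear problems. The standard nonlinear test is whether it keeps the hydrogen atom together.

For circular orbits the average gain and loss of energy can balance \cite{Puthoff}. Marshall and Claverie set up the Fokker--Planck equation for all non-relativistic Kepler orbits \cite{MC}. It has a constant, non-normalisable solution \cite{CPS}, and Claverie and Soto showed that the process is non-recurrent \cite{CS}. Non-recurrence by itself does not say whether the atom breaks up in a finite time, or how long this takes.

The planar simulations of Cole and Zou resembled the quantum ground state \cite{CZ}, but in three dimensions Nieuwenhuizen and Liska found self-ionisation \cite{NL1}. In a sequel (ref.~\cite{NL2}, to be called NL2), which is our starting point, they added the corrections of order $Z^2\alpha^2$ and saw the atom ionise again. Nieuwenhuizen then showed that nearly parabolic orbits with $L<0.588\hbar$ gain energy on average \cite{N16}, and found no cure in renormalised noise \cite{N20}.

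The conclusion remains disputed. Boyer stresses that relativity changes the orbits of small angular momentum qualitatively, and that these are the orbits blamed for the ionisation \cite{B16,B21}. He has recently argued that the relativistic spinless atom does have a ground state \cite{B26}. New simulations by Cole, with a sliding frequency window, show no ionisation \cite{Cole}. Runs of finite length with a truncated spectrum cannot settle the matter. Neither can an expansion in $Z\alpha$, which fails at $L\sim Z\alpha\hbar$.

We therefore study the Fokker--Planck equation with $Z\alpha$ kept exactly. We prove that the mean lifetime is finite and bound the probability of capture (Theorem 1). For the non-relativistic equation we strengthen non-recurrence to certain ionisation, with an explicit bound on the mean time (Theorem 2). We also exclude two remedies (Theorem 3). The equation itself is the usual outcome of second order perturbation theory. We take it as the definition of the model, and all theorems refer to it.

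Section 2 recalls the orbits and the averaged dynamics. In section 3 the noise is expressed through the radiation field of the orbit and bounded uniformly. Section 4 sets up the random motion of the orbit, section 5 contains the theorems, and section 6 discusses their scope.

\section{The relativistic hydrogen problem}

\subsection{Unperturbed orbits}

We use Gaussian units in which $\hbar$, the electron mass and the speed of light equal 1. Then $e^2=\alpha$, and we put $\zeta=Z\alpha$. The Hamiltonian is $\sqrt{1+p^2}-\zeta/r$. Orbits with $L\le\zeta$ spiral into the centre. For $L>\zeta$ define
\begin{equation}\label{par}
\eta=\frac{\zeta}{L},\qquad \sigma=\sqrt{1-\eta^2},\qquad
\eps^2=\frac{\cE^2-\sigma^2}{\eta^2\cE^2},\qquad \Omega=\frac{\eta^2\cE}{\sigma^2L}.
\end{equation}
Bound orbits have energy $\sigma\le\cE<1$, that is, eccentricity $0\le\eps<1$. They are the rosettes of \cite[\S39]{LL}. With polar angle $\phi$ and
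\begin{equation}
\psi=\sigma\phi,\qquad x=1+\eps\cos\psi,\qquad q=\sigma^2+\eta^2x,\qquad \rho=x^2/q,
\end{equation}
the radius, the Lorentz factor and the velocity $\vv=\eta\vw$ are given by
\begin{equation}\label{orb}
r=\frac{\eta}{\Omega x},\qquad \dot\phi=\Omega\rho,\qquad \gamma=\frac{\cE q}{\sigma^2},\qquad
w_r=\frac{\sigma\eps\sin\psi}{q},\qquad w_\phi=\frac xq .
\end{equation}
The radial period is $T=2\pi\zeta(1-\cE^2)^{-3/2}$. From $\max(\sigma^2,x/2)\le q\le2$ and $\gamma\le q/\sigma^2$ one gets
\begin{equation}\label{wb}
w^2\le 2x/q\le4,\qquad \rho\le4,\qquad 1-v\ge\sigma^4/8 .
\end{equation}
The harmonics $n=(j,m)\in\mathbb Z^2$ of the motion have frequencies $\om_n=(2\pi/T)(j+m/\sigma)$. With $J$ the radial action, the phase space volume is proportional to
\begin{equation}
\dd\mu=L\,\dd J\,\dd L=\frac{LT}{2\pi}\,\dd\cE\,\dd L .
\end{equation}

\subsection{The averaged dynamics}

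At fixed $\zeta$, damping and noise change the orbit at rates proportional to $\alpha$. Working to this order and averaging over the angle variables gives a Fokker--Planck equation; see \cite{MC}, and \cite{BPS} for relativistic multiperiodic systems. We recall its coefficients.

Let ${\bf j}_n(\vk)$ be the transverse part of the $n$th Fourier coefficient of $\vv e^{i\vk\cdot\vr}$ in the angle variables. For $\om_n>0$ put
\begin{equation}\label{Gn}
\Gamma_n=\frac{\alpha\om_n}{2\pi}\int\dd^2\hat k\,|{\bf j}_n(\om_n\hat\vk)|^2,\qquad \Gamma=\sum_{\om_n>0}\Gamma_n .
\end{equation}
The pair $\pm n$ radiates energy at the rate $\om_n\Gamma_n$ and angular momentum at the rate $m\Gamma_n$. The zero-point field couples through $e\vv\cdot{\bf A}(\vr,t)$, with
\[
\langle A_i(\vr,t)A_l({\bf 0},0)\rangle=\int\frac{\dd^3k}{4\pi^2k}(\delta_{il}-\hat k_i\hat k_l)\cos(\vk\cdot\vr-kt).
\]
Each of the harmonics $\pm n$ of the coupling thus has spectral density $\frac12\Gamma_n$ at resonance. It displaces $(\cE,L)$ along $(\om_n,m)$ and contributes half this density to the diffusion constant. Being Hamiltonian, the noise leaves $\dd\mu$ invariant. The probability density $f$ with respect to $\dd\mu$ therefore obeys
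\begin{equation}\label{FP}
\p_tf=\dv(D\nabla f+bf).
\end{equation}
Here $\nabla=(\p_\cE,\p_L)$, the divergence refers to $\dd\mu$, and for any $\xi=(\xi_\cE,\xi_L)$
\begin{equation}\label{Db}
|\xi|_D^2\equiv\xi\cdot D\xi=\frac12\sum_{\om_n>0}\Gamma_n(\om_n\xi_\cE+m\xi_L)^2,\qquad
b\cdot\xi=\sum_{\om_n>0}\Gamma_n(\om_n\xi_\cE+m\xi_L).
\end{equation}
The magnetic force and the full spatial dependence of the field are included. By Cauchy--Schwarz,
\begin{equation}\label{CS}
|b\cdot\xi|\le\sqrt{2\Gamma}\,|\xi|_D .
\end{equation}
All coefficients will be compared with the rate
\begin{equation}
R=\frac{\alpha\eta^2}{\sigma T}.
\end{equation}

\subsection{The damping}

By the balance of energy and angular momentum, $-b$ consists of the average power and torque of the Lorentz--Dirac force on the unperturbed orbit. With $\vf=-\zeta\vr/r^3$ this force reads \cite[\S76]{LL}
\begin{equation}\label{F}
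\vF=\frac{2\alpha}{3}\big[(\vp\cdot\nabla_\vr)\vf+(\vf\cdot\vv)\vf-Q\vv\big],\qquad Q=|\vf|^2+|\vp\times\vf|^2 .
\end{equation}
It is known to contract phase space \cite{Tamb}. We need the contraction to be controlled by the torque.

\begin{lemma}
For all bound orbits, $b_L\ge\frac{4\pi}3R$ and $0\le\dv b\le4b_L/L$.
\end{lemma}

\begin{proof}
Let a bar denote the time average over the orbit. Taking $\vr\times\vF$ gives
\begin{equation}\label{bL}
b_L=\frac{2\alpha L}{3}\Big(\zeta\,\overline{r^{-3}}+\overline{Q/\gamma}\Big).
\end{equation}
Since $\dd t=\gamma r^2\dd\psi/\sigma L$ and $\gamma\zeta/r\ge\eta^2x$, the first term alone is at least $4\pi R/3$. The three terms in the bracket of (\ref{F}) have momentum divergences $0$, $Q/\gamma^3$ and $-Q/\gamma^3-(4Q-2|\vf|^2)/\gamma$. Partial integration against functions of $(\cE,L)$ shows that $\dv b=-\overline{\nabla_\vp\cdot\vF}$. Hence $\dv b=\frac{2\alpha}3\overline{(4Q-2|\vf|^2)/\gamma}$, which lies between $0$ and $4b_L/L$.
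\end{proof}

\section{Representation of the noise}

\subsection{Reduction to the radiation field}

The sums (\ref{Db}) can be written as norms of a single explicit function. Let $\hat\vk$ have polar angles $(\theta,\Phi)$ about the normal of the orbit. The radiation field in this direction is determined by
\begin{equation}
\va=\frac{\vw_\perp}{\delta},\qquad \delta=1-\hat\vk\cdot\vv,
\end{equation}
as a function of $u=t-\hat\vk\cdot\vr$. We always use its $\theta$ and $\Phi$ components. With $\chi=\phi-\Phi$,
\[
\va=\frac1\delta\big(\cos\theta\,(w_r\cos\chi-w_\phi\sin\chi),\ w_r\sin\chi+w_\phi\cos\chi\big),\qquad
\delta=1-\eta\sin\theta\,(w_r\cos\chi-w_\phi\sin\chi).
\]
At fixed $\theta$ this is a function on the torus $(\psi,\chi)$, with expansion $\va=\sum_n\va_n(\theta)e^{i(\om_nu-m\Phi)}$. Because $\dd u=\delta\,\dd t$, one has $\eta|\va_n|=|{\bf j}_n|$. Because $\eta\va=\p_u\vr_\perp$, no term has zero frequency.

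The operators $X=\Omega^{-1}\p_u$ and $Y=-\p_\Phi|_u$ multiply the harmonics by $i\om_n/\Omega$ and $im$. From (\ref{orb}) and $u=t-r\sin\theta\cos\chi$,
\begin{equation}\label{XY}
X=\frac\rho\delta(\sigma\p_\psi+\p_\chi),\qquad
Y=\frac1\delta\big[(1-\eta w_r\sin\theta\cos\chi)\p_\chi-\eta w_\phi\sin\theta\sin\chi\;\sigma\p_\psi\big].
\end{equation}
Inner products and $L^p$ norms will refer to the measure
\[
\sigma\Omega\sin\theta\,\dd\theta\,\dd u\,\dd\Phi=\frac\delta\rho\sin\theta\,\dd\theta\,\dd\psi\,\dd\chi .
\]
Let $|X|$ multiply the harmonics by $|\om_n|/\Omega$, and put $\vh_1=Y\va$ and $\vh_2=(X-Y)\va/\eps$. Parseval's identity turns (\ref{Gn}) and (\ref{Db}) into
\begin{equation}\label{rep}
\Gamma=\frac R{4\pi}(\va,|X|\va),\qquad |\xi|_D^2=\frac R{8\pi}(\vh,|X|\vh),
\end{equation}
where
\begin{equation}
\vh=\xi_1\vh_1+\xi_2\vh_2,\qquad \xi_1=\Omega\xi_\cE+\xi_L,\qquad \xi_2=\eps\Omega\xi_\cE .
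\end{equation}

\subsection{Uniform bounds}

From now on $c$ and $C$ denote positive constants that may change from line to line. The next estimates hold up to the circular, parabolic and plunging limits.

\begin{lemma}
There are absolute constants $c$, $C$ and $\Lambda$ such that for all bound orbits
\begin{equation}\label{low}
|\xi|_D^2\ge cR(\xi_1^2+\xi_2^2),\qquad \Gamma\le CR\sigma^{-3}.
\end{equation}
The lower bound holds already for the harmonics with $\om_n\le\Lambda\Omega$. For $\eta\le\eta_0<1$ one also has
\begin{equation}\label{up}
|\xi|_D^2\le C(\eta_0)R(\xi_1^2+\xi_2^2).
\end{equation}
\end{lemma}

\begin{proof}
Normalise $\xi_1^2+\xi_2^2=1$.

\emph{Pointwise bounds.} From (\ref{orb}),
\begin{equation}\label{ode}
\sigma\p_\psi w_r=w_\phi-1+\eta^2w_r^2,\qquad \sigma\p_\psi w_\phi=-w_r+\eta^2w_rw_\phi,\qquad \rho=xw_\phi .
\end{equation}
Let $\cP$ be the set of polynomials in $w_r,w_\phi,1/\delta,\eta,\sigma,\eps$ and the sines and cosines of $\theta,\psi,\chi$. It contains the components of $\va$. By (\ref{XY}) and (\ref{ode}), $Y\cP\subset\cP$ and $X\cP\subset\rho\cP$. By (\ref{wb}) its members are bounded wherever $\delta$ is bounded below. This is so in the cone $\theta\le\pi/6$, where $\delta\ge\frac12$, and in all directions when $\eta\le\eta_0$. In both cases
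\begin{equation}\label{pt}
|X\vh_i|+|X^2\vh_i|\le C\rho .
\end{equation}
The factor $1/\eps$ in $\vh_2$ does no harm. For $\eps\le\frac12$ we have $x,q\ge\frac12$, everything is smooth in $\eps$, and $(X-Y)\va$ vanishes at $\eps=0$, where $w_r=0$, $\rho=1$ and $\p_\psi\va=0$.

\emph{Lower bound.} Each $\theta$ contributes non-negatively to (\ref{rep}), so in this step we restrict all integrals to the cone. By (\ref{pt}) and dominated convergence, the Gram matrix $(X\vh_i,X\vh_l)$ is continuous on the closed square $0\le\eta,\eps\le1$. We claim that it is positive definite there. By continuity in $\theta$ it suffices to show that $X\vh_1$ and $X\vh_2$ are independent over the reals at $\theta=0$.

At $\theta=0$ identify $\va$ with the complex number $(w_r+iw_\phi)e^{i\chi}$. Then $Y$ acts as $i$, and
\[
\cB\equiv X\va=-\rho\,[1-\eta^2w_r(w_r+iw_\phi)]e^{i\chi},\qquad X\vh_1=i\cB,\qquad X\vh_2=(X-i)\cB/\eps .
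\]
For $\eps>0$, dependence would mean that $X\cB/\cB$ is an imaginary constant. If $\sigma>0$, this makes $|\cB|$ independent of $\psi$. But $|\cB|=\rho$ at $\psi=0$ and $\pi$, and $\rho$ increases strictly with $x$. If $\sigma=0$, then $X\cB/\cB=ix$, which is not constant. For $\eps=0$, expanding $\cB$ to first order in $\eps$ gives
\[
X\vh_2/X\vh_1=(1+\sigma^4)\cos\psi+i\sigma(1+\sigma^2)\sin\psi ,
\]
which is not constant either. This proves the claim.

By compactness $\|X\vh\|_2^2\ge c$, while $\|X^2\vh\|_2^2\le C$ by (\ref{pt}). For real $y$ we have $|y|\,1_{|y|\le\Lambda}\ge y^2/\Lambda-y^4/\Lambda^3$. With $\Lambda^2=2C/c$, the harmonics $|\om_n|\le\Lambda\Omega$ thus contribute at least $c/2\Lambda$ to $(\vh,|X|\vh)$.

\emph{Upper bound.} We use the classical argument of M.~Riesz for conjugate functions. Let $h$ be a real smooth function on the torus without zero frequencies. Choose $\tilde h$ real such that $h+i\tilde h$ has only positive frequencies. Then $\int(h+i\tilde h)^4=0$. The real part gives $\int\tilde h^4\le6\int h^2\tilde h^2$, so $\|\tilde h\|_4\le\sqrt6\,\|h\|_4$. As $(h,|X|h)=|(\tilde h,Xh)|$, H\"older's inequality yields
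\begin{equation}\label{Riesz}
(\vh,|X|\vh)\le C\|\vh\|_4\|X\vh\|_{4/3},
\end{equation}
and likewise for $\va$. Every term of $X\va$ and $Y\va$ has a factor $w_r$ or $w_\phi$. For $\eta\le\eta_0$, (\ref{wb}) then gives $|\vh_i|^4\le Cx^2\le C\rho$, the case $\eps\le\frac12$ being treated as before. Together with (\ref{pt}) this bounds both norms and proves (\ref{up}).

\emph{Bound on $\Gamma$.} Along the orbit $\vw'\equiv\dd\vw/\dd\phi=-\hat\vr+v_r\vv$, so $|\vw'|\le1$. Since $1-(\hat\vk\cdot\vv)^2\le2\delta$,
\[
|\hat\vk\cdot\vw'|\le|\hat\vk-(\hat\vk\cdot\vv)\vv|\le\sqrt{2\delta},\qquad |\vw_\perp|\le w\sqrt{2\delta}.
\]
With (\ref{wb}) it follows that
\[
|\va|^4\frac\delta\rho\le\frac{16}{\sigma^2\delta},\qquad
|X\va|=\frac\rho\delta\Big|\frac{\vw'_\perp}{\delta}+\frac{\vv_\perp(\hat\vk\cdot\vw')}{\delta^2}\Big|\le\frac{3\rho}{\delta^2}.
\]
For $l>1$ one has $\int\dd^2\hat k\,\delta^{-l}\le C_l(1-v)^{1-l}\le C_l'\sigma^{4-4l}$. Taking $l=3/2$, with $\delta^{-1}\le\sqrt2\,\delta^{-3/2}$, gives $\|\va\|_4\le C/\sigma$. Taking $l=5/3$ gives $\|X\va\|_{4/3}\le C/\sigma^2$. Now apply (\ref{Riesz}).
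\end{proof}

\section{Random motion of the orbit}

We now specify the process described by (\ref{FP}) and collect its properties point by point.

\medskip\noindent
1) \emph{Coordinates.} Eq.~(\ref{par}) gives $\Omega\p_\cE\eps^2=2/(L\cE^2)$ and $(\Omega\p_\cE+\p_L)\eps^2=2\eps^2/L$. For the gradient $\xi$ of a function $h(\eps,\ln L)$ this means
\begin{equation}\label{coord}
L^2(\xi_1^2+\xi_2^2)=(\p_{\ln L}h+\eps\,\p_\eps h)^2+\cE^{-4}(\p_\eps h)^2 .
\end{equation}
We regard $\eps$ as the radius in a plane, with an auxiliary polar angle. The bound orbits then fill the solid cylinder $\eps<1$, $\ln L>\ln\zeta$. Circular orbits lie on its axis and need no boundary condition. A \emph{slab} is a part of the cylinder between two levels $L_1$ and $L_2$, with $\zeta<L_1\le L_2<\infty$.

\medskip\noindent
2) \emph{Clock.} Introduce the time $\dd s=RL^{-2}\dd t$ and the measure
\[
\dd\nu=RL^{-2}\dd\mu=\frac{\alpha\eta^4}{2\pi(1-\eta^2\eps^2)^{3/2}}\,\eps\,\dd\eps\,\dd\ln L .
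\]
We add unit diffusion along the auxiliary circles, which does not affect $(\eps,L)$. In Cartesian coordinates and in the time $s$ the generator becomes $\p_i{\sf A}_{il}\p_l+{\sf B}_i\p_i$. Here ${\sf A}$ comes from $L^2D/R$, and ${\sf B}$ from $L^2b/R$ and the logarithmic gradient of the density of $\nu$. By Lemma 2, (\ref{CS}) and (\ref{coord}),
\begin{equation}\label{ell}
c\le{\sf A}\le C,\qquad |{\sf B}|\le C(1+L)\qquad\text{for }\eta\le\eta_0,
\end{equation}
with constants depending only on $\eta_0$. This holds right up to the threshold $\eps=1$.

\medskip\noindent
3) \emph{Standard facts.} An operator of this form, with bounded measurable coefficients and uniformly positive ${\sf A}$, generates a strong Markov process with continuous paths. In a bounded convex domain with absorbing boundary, its transition density at time 1 has a positive lower bound on compact subsets. That bound depends only on the geometry and the bounds on the coefficients \cite{Aronson,Stroock}. Further, a non-negative solution $h$ of the elliptic equation with bounded source obeys Harnack's inequality $\sup h\le C(\inf h+\sup|{\rm source}|)$ on interior balls \cite[Theorems 8.17, 8.18]{GT}.

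We run the process in an increasing sequence of slabs that exhausts the cylinder, and stop it at $\eps=1$. The \emph{lifetime} $\tau$ is the limit of the exit times, measured in the physical time $t$.

\medskip\noindent
4) \emph{Escape.} In the time $s$ the threshold lies at a finite distance. The same feature underlies the loss of long-period comets by a random walk in energy \cite{Ham}.

\begin{lemma}
Let the slab $S'$ extend beyond the slab $S$ on both sides. From any point of $S$, with probability at least $c(S,S')>0$, the orbit reaches $\eps=1$ within $\Delta s=1$ and without leaving $S'$. If $S$ is the level $L_*$, with $4\zeta\le L_*\le1$, and $S'$ extends from $L_*/2$ to $2L_*$, one may take an absolute constant $c_0\in(0,1)$.
\end{lemma}

\begin{proof}
Continue the generator as the Laplacian to $1\le\eps<2$. By point 3, with probability bounded below the path stays in the widened $S'$ until $s=1$ and ends in a fixed ball within $1<\eps<2$. It has then crossed $\eps=1$. In the special case the shape of $S'$ is fixed, and (\ref{ell}) holds with $\eta_0=\frac12$ and $L\le2$.
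\end{proof}

By the Markov property, the mean $s$-time spent in $S$ is at most $1/c(S,S')$, and there are only finitely many returns to $S$ from outside $S'$. A path that never reaches $\eps=1$ must therefore have $L\to\infty$ or $L\to\zeta$. In the first case $\cE\ge\sigma\to1$. So there are two possible fates: \emph{ionisation}, in which the binding energy tends to zero, and \emph{capture}, $L\to\zeta$. It remains to be seen that they take a finite physical time, since $\dd t/\dd s$ diverges at the threshold.

\medskip\noindent
5) \emph{An identity for the occupation density.} Let the initial density $f_0$ be bounded, with compact support in the open cylinder. Let $g\,\dd\mu$ be the mean physical time spent in $\dd\mu$ before leaving a large slab. Then $g\ge0$ belongs to the Sobolev space $H^1_0$ of that slab and solves $-\dv(D\nabla g+bg)=f_0$ weakly. As the slab grows, $\int g\,\dd\mu$ increases to $\langle\tau\rangle$.

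Take a positive, locally Lipschitz weight $W(L)$ and test the equation with $Wg^{1/2}$, as in Moser's method \cite{GT}. For $G=g^{3/4}$ this gives
\begin{equation}\label{id}
\int\!\Big[\frac89W|\nabla G|_D^2+\frac43G\,\nabla W\!\cdot\! D\nabla G+G^2\,b\!\cdot\!\nabla W+\frac23WG\,b\!\cdot\!\nabla G\Big]\dd\mu=\int\! f_0Wg^{1/2}\dd\mu .
\end{equation}
To justify it, test with $W\min(kg,g^{1/2})$. The case $W=1$ bounds $\int_{g>k^{-2}}g^{-1/2}|\nabla g|_D^2\,\dd\mu$ uniformly in $k$. Hence $G\in H_0^1$, and dominated convergence allows $k\to\infty$. Finally, for any positive function $K$, H\"older's inequality gives
\begin{equation}\label{Hol}
\int g\,\dd\mu\le\Big(\int KWG^2\dd\mu\Big)^{2/3}\Big(\int(KW)^{-2}\dd\mu\Big)^{1/3}.
\end{equation}

\section{Results}

\subsection{The relativistic atom}

\begin{theorem}
Let $Z\alpha>0$ be arbitrary, and let the process (\ref{FP}) start from any bound orbit, with angular momentum $L_{\rm in}>Z\alpha$. Then $\langle\tau\rangle<\infty$. In particular, the process has no stationary probability distribution. Ionisation has positive probability, and
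\begin{equation}\label{cap}
P({\rm capture})\le\Big(\frac{4Z\alpha}{\min(L_{\rm in},1)}\Big)^{p}
\end{equation}
with an absolute constant $p>0$.
\end{theorem}

\begin{proof}
Constants may depend on $\alpha$, $\zeta$ and $f_0$, but not on the large slab that defines $g$.

\emph{A Hardy inequality.} If $h(1)=0$, partial integration gives $\int_0^1h^2(1-y)^{-2}\dd y=-2\int_0^1hh'y(1-y)^{-1}\dd y$. By Cauchy--Schwarz the left side is then at most $4\int_0^1y^2h'^2\dd y$. Put $y=(\cE-\sigma)/(1-\sigma)$ and use $\cE^2-\sigma^2\ge\eta^2y^2$. At each $L$ we obtain
\[
\int_\sigma^1(\cE^2-\sigma^2)(\p_\cE G)^2\dd\cE\ge\frac{\eta^2}4\int_\sigma^1\frac{G^2\,\dd\cE}{(1-\cE)^2}.
\]
Now $\eps^2\Omega^2=\eta^2(\cE^2-\sigma^2)/\sigma^4L^2$, and $RT$ does not depend on $\cE$. So (\ref{low}) implies
\begin{equation}\label{Hardy}
\int W|\nabla G|_D^2\,\dd\mu\ge\int KWG^2\dd\mu,\qquad K=\frac{cR\eta^4}{\sigma^4L^2(1-\cE)^2}.
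\end{equation}
Since $1-\cE\le\eta^2$, Lemma 2 also gives
\begin{equation}\label{GK}
\Gamma/K\le C\sigma L^2\to0\qquad\text{as }L\to\zeta .
\end{equation}
Near the plunging orbits the noise thus dominates the damping.

\emph{The weighted estimate.} Choose $W=1$ for $L\le2\zeta$ and $W=e^{\lambda(L-2\zeta)}$ beyond. In the last term on the left of (\ref{id}) write $W=1+(W-1)$. The part with $W-1$ equals $-\frac13\int G^2[b_LW'+(W-1)\dv b]\,\dd\mu$. For the remaining part and for the second term, (\ref{CS}) and Cauchy--Schwarz give
\[
\tfrac23|G\,b\cdot\nabla G|\le\tfrac19|\nabla G|_D^2+2\Gamma G^2,\qquad
\tfrac43|G\,\nabla W\cdot D\nabla G|\le\tfrac49W|\nabla G|_D^2+D_{LL}\frac{W'^2}{W}G^2 .
\]
With Lemma 1 we arrive at
\begin{equation}\label{est}
\int\big[\tfrac13W|\nabla G|_D^2+UG^2\big]\dd\mu\le\int f_0WG^{2/3}\dd\mu,
\end{equation}
where
\[
U=\frac23b_LW'-\frac{4b_L}{3L}(W-1)-D_{LL}\frac{W'^2}W-2\Gamma .
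\]

For $L\ge2\zeta$, Lemmas 1 and 2 give $D_{LL},\Gamma\le C_1b_L$. Take $\lambda=1/(3C_1)$. Then
\[
U\ge b_L\Big[\Big(\frac\lambda3-\frac4{3L}\Big)W-2C_1\Big],
\]
which is positive for large $L$. Near $L=\zeta$, (\ref{GK}) gives $U=-2\Gamma\ge-K/9$. The remaining orbits lie in a fixed slab $S$, which we enlarge to contain the support of $f_0$. On $S$ we have $U\ge-CR/L^2$, by Lemma 2 and (\ref{CS}). Using (\ref{Hardy}) and $G^{2/3}\le1+G^2$, (\ref{est}) becomes
\begin{equation}\label{est2}
\frac19\int|\nabla G|_D^2\,\dd\mu+\frac19\int KWG^2\dd\mu\le C+C\int_SG^2\dd\nu .
\end{equation}

The embedding $H^1(S)\subset L^2(S)$ is compact. With (\ref{ell}) it gives, for every $\delta_0>0$,
\[
\int_SG^2\dd\nu\le\delta_0\int_S|\nabla G|_D^2\,\dd\mu+C(\delta_0)\Big(\int_SG\,\dd\nu\Big)^2 .
\]
Here $G\le1+g$, and $\int_Sg\,\dd\nu$ is a mean $s$-time spent in $S$, which is bounded by Lemma 3. For small $\delta_0$ the gradient term is absorbed in (\ref{est2}). Hence $\int KWG^2\dd\mu\le C$.

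\emph{The lifetime.} Since $T\le2\pi\zeta(1-\cE)^{-3/2}$,
\[
(KW)^{-2}\dd\mu\le CL^{17}W^{-2}(1-\cE)^{-1/2}\,\dd\cE\,\dd L ,
\]
which is integrable. By (\ref{Hol}), $\langle\tau\rangle$ is finite for the initial density $f_0$.

For a single initial orbit, take $f_0$ constant on a neighbourhood of it. The mean exit times from compact subcylinders solve an elliptic equation with a fixed, locally bounded source, and they increase to $\langle\tau\rangle$. Their averages over the neighbourhood are bounded. By Harnack's inequality, so are their values at the given orbit. Thus $\tau<\infty$ almost surely from every orbit, which excludes a stationary distribution.

\emph{The fate.} Ionisation has positive probability by Lemma 3. Put $M=\min(L_{\rm in},1)$. A captured orbit passes every level $L_*=2^{-k}M\ge4\zeta$, $k=0,1,\dots$, and goes on from there to $L_*/2$ without ionising. Each such step has conditional probability at most $1-c_0$. There are at least $\log_2(M/4\zeta)$ steps, so (\ref{cap}) holds with $2^{-p}=1-c_0$.
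\end{proof}

\subsection{An explicit lifetime in the non-relativistic limit}

We pass to Bohr units, with $\beta^2=\frac23Z^2\alpha^3$ as in NL2, and put $\eta=0$ in $\va$, $X$ and $Y$. Then (\ref{FP}) is the dipole equation of \cite{MC}. The energy is $-1/2N^2$ with $N=J+L$. Further, $\kappa\equiv\sqrt{1-\eps^2}=L/N$ and $\dd\mu=L\,\dd N\,\dd L$ on $0<L\le N$. The proof of Lemma 2 includes $\eta=0$, so section 4 applies for all $L>0$, with $R=3\beta^2/(4\pi L^2N^3)$ and $\Omega=L^{-3}$.

The ground state density conjectured in \cite{N06} and tested in \cite{NL1,NL2} reads, normalised with respect to $\dd\mu$,
\begin{equation}\label{conj}
f_{1s}=256\,LN^6e^{-4N^2}.
\end{equation}

\begin{theorem}
In the non-relativistic equation every orbit ionises with probability one. For any initial probability density $f_0$, with $\lambda=64/27$,
\begin{equation}\label{expl}
\langle\tau\rangle\le\frac{3.15}{\beta^2}\Big(\int f_0^{3/2}L^{7/2}e^{\lambda L}\dd\mu\Big)^{2/3}.
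\end{equation}
For $f_0=f_{1s}$ one has $\langle\tau\rangle<23/\beta^2$, which is less than $2.2\,Z^{-4}$ ns.
\end{theorem}

\begin{proof}
Write the position in the orbital plane as the complex number $N^2\sum_{n\in\mathbb Z}z_ne^{int/N^3}$. In terms of Bessel functions \cite[\S70]{LL},
\begin{equation}\label{Bes}
z_{\pm n}=\frac1n\Big[J_n'(n\eps)\pm\frac\kappa\eps J_n(n\eps)\Big],\qquad n\ge1 .
\end{equation}
By Larmor's formula, (\ref{Db}) becomes
\[
|\xi|_D^2=\frac{\beta^2}{2N^5}\sum_n|n|^3z_n^2(n\xi_N+\xi_L)^2,\qquad
b\cdot\xi=\frac{\beta^2}{N^5}\sum_nn^3z_n^2(n\xi_N+\xi_L).
\]
The moments $M_l=\sum_nn^lz_n^2$ follow from Parseval's identity and Newton's equation. On the ellipse with unit semi-major axis,
\[
M_3=\kappa\,\overline{r^{-3}}=\frac1{\kappa^2},\qquad
M_4=\overline{r^{-4}}=\frac{1+\frac12\eps^2}{\kappa^5},\qquad
M_5=\kappa\,\overline{r^{-6}}=\frac{1+3\eps^2+\frac38\eps^4}{\kappa^8}.
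\]
Thus $b_L=\beta^2/(N^3L^2)$ and $b_N=\beta^2(3-\kappa^2)/(2L^5)$. They satisfy $\dv b=0$, as known from \cite{CPS}.

\emph{Lower bound on the noise.} Replacing $|n|^3$ by $n^3$ can only decrease $|\xi|_D^2$. Since $M_5-M_4^2/M_3=(2\eps^2+\frac18\eps^4)/\kappa^8$, minimising over $\xi_L$ gives
\begin{equation}\label{Deff}
D_*\equiv D_{NN}-\frac{D_{NL}^2}{D_{LL}}\ge\beta^2\frac{N(N^2-L^2)}{L^8}.
\end{equation}
Put $y=N/L$. Expanding $\int_1^\infty y(y^2-1)(\p_yG+G/y)^2\dd y\ge0$ and integrating by parts shows that $\int y(y^2-1)(\p_yG)^2\dd y\ge\int(y+1/y)G^2\dd y$. This holds for smooth $G$ vanishing at large $y$, and extends to $H_0^1$ by approximation. Therefore
\begin{equation}\label{K2}
\int WD_*(\p_NG)^2\dd\mu\ge\frac98\int KWG^2\dd\mu,\qquad\text{now with}\quad K=\frac{8\beta^2}{9L^7}\Big(y+\frac1y\Big).
\end{equation}

\emph{Upper bound on $D_{LL}$.} Let $\Pi(\eps)=\sum_{n\ge1}n^2J_nJ_n'$, with arguments $n\eps$. By (\ref{Bes}),
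\[
4\kappa\Pi/\eps=\sum_{n\ge1}n^4(z_n^2-z_{-n}^2)\le M_4 .
\]
We have $\p_\eps J_n^2=2nJ_nJ_n'$ and, by Bessel's equation, $\p_\eps(\eps J_n')^2=2n\kappa^2J_nJ_n'$. Integrating from $\eps=0$,
\begin{align*}
\kappa^2\sum_n|n|^3z_n^2&=\frac{4\kappa^2}{\eps^2}\int_0^\eps(1-\eps'^2+\kappa^2)\Pi(\eps')\,\dd\eps'
\le\frac{\kappa^2}{\eps^2}\int_\kappa^1(k^2+\kappa^2)\frac{3-k^2}{2k^5}\,\dd k\\
&=\frac98+\frac{\kappa^2}8+\frac{\kappa^2\ln\kappa}{2\eps^2}\le1+\frac{\eps^2}8 ,
\end{align*}
where we used $\ln\kappa\le-\frac12\eps^2$. Hence $D_{LL}\le\frac9{16}b_L$.

\emph{The weighted estimate.} Take $W=e^{\lambda L}$ in (\ref{id}). With $V=(D\nabla G)_L$ one has $|\nabla G|_D^2=D_*(\p_NG)^2+V^2/D_{LL}$. Since $\dv b=0$, the left side of (\ref{id}) equals
\[
\int W\Big[\frac89D_*(\p_NG)^2+\frac{8V^2}{9D_{LL}}+\frac43\lambda GV+\frac23\lambda b_LG^2\Big]\dd\mu .
\]
The last three terms add up to at least $(\frac23\lambda b_L-\frac12\lambda^2D_{LL})G^2$, which is non-negative for $\lambda=64/27$. By (\ref{K2}), $\int KWG^2\dd\mu\le\int f_0WG^{2/3}\dd\mu$. H\"older's inequality then yields
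\[
\int KWG^2\dd\mu\le\int f_0^{3/2}WK^{-1/2}\dd\mu .
\]
We insert this in (\ref{Hol}). In the first factor we use $y+1/y\ge2$. In the second we use $\dd\mu=L^2\dd y\,\dd L$ and $\int_1^\infty(y+1/y)^{-2}\dd y=(\pi+2)/8$. The result is (\ref{expl}), with the constant
\[
\frac98\Big[\frac{15!\,(\pi+2)}{(2\lambda)^{17}}\Big]^{1/3}<3.15 .
\]
General $f_0$ follow by monotone approximation. Harnack's inequality again gives a finite mean lifetime for each orbit. Capture would require passing infinitely many levels $2^{-k}M$, so it has probability zero.

\emph{The ground state.} For (\ref{conj}) use $\lambda L\le\lambda N\le\frac14\lambda^2+N^2$. The integral in (\ref{expl}) is then at most
\[
\frac{4096}{7}\,e^{\lambda^2/4}\int_0^\infty N^{16}e^{-5N^2}\dd N<19.2 ,
\]
and $3.15\times19.2^{2/3}<23$. Finally, $1/\beta^2$ Bohr times amount to $9.34\times10^{-11}Z^{-4}$ s.
\end{proof}

\subsection{Changes at short distances and high frequencies}

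\begin{theorem}
Let $Z\alpha>0$ and $L_0>Z\alpha$ be arbitrary.

(a) If (\ref{FP}) is given a reflecting (zero flux) wall at $L=L_0$, every orbit with $L>L_0$ ionises with probability one and has a finite mean lifetime.

(b) For $L>L_0$, multiply $\Gamma_n$ by $F_1(\om_n)$ in $D$ and by $F_2(\om_n)$ in $b$, where $F_{1,2}$ are continuous on $[0,\infty)$ and $0<F_{1,2}\le1$. For $L\le L_0$, allow any dynamics for which the process is strong Markov. Then no stationary probability distribution gives weight to the bound orbits with $L>L_0$.
\end{theorem}

\begin{proof}
(a) Mirroring the coefficients in the wall preserves (\ref{ell}), so Lemma 3 and Harnack's inequality hold up to the wall. Test functions need not vanish there. Repeat the proof of Theorem 1 with $2\zeta$ replaced by $\max(2\zeta,L_0)$, and let $S$ extend to the wall. Since $W-1=0$ on the wall, the partial integration has no boundary term. Capture is now impossible.

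(b) On a slab $\Omega$ is bounded, so $F_1$ has a positive minimum for $\om\le\Lambda\Omega$. The lower bound of Lemma 2 survives, and so do the upper bounds on $D$ and $b$. Thus Lemma 3 holds for every slab $S$ above $L_0$, and the total mean $s$-time spent in $S$ is finite. In a stationary state with weight on $S$ it would grow in proportion to $t$.
\end{proof}

\section{Discussion}

NL2 found numerically that the corrections of order $Z^2\alpha^2$ do not prevent self-ionisation. Theorem 1 shows that at weak coupling the exact relativistic theory of a spinless electron has no ground state either. The orbits with $L\le Z\alpha$, on which Boyer's objection rests, can at most provide a second way to decay. An average energy balance on circular orbits \cite{Puthoff,B26} does not imply stability, because the noise also diffuses the eccentricity.

Small angular momenta are in fact not needed. Theorem 3(a) allows $L_0>0.588$, so the atom ionises even when the orbits singled out in \cite{N16} are excluded. NL2 suggested that the point-charge approximation may be at fault. Theorem 3(b) covers their cutoff $e^{-\om\tau_c}$ and any electron structure that acts through a non-vanishing form factor. It also covers contact effects, such as a classical Darwin term, as long as they touch only the orbits of small $L$.

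For $Z=3$, Theorem 2 gives a mean lifetime below $10^7$ Bohr times, while NL2 reported ionisation after roughly $10^6$ to $10^7$. Only the orders of magnitude should be compared, since those runs truncated the noise at 2.5 times the orbital frequency. A window that follows the orbit, as in \cite{Cole}, is not a fixed spectrum and lies outside our theorems. If it suppresses the overtone $n=2$, it removes the leading source of eccentricity for nearly circular orbits. This might explain the stability seen there, but we have not tested it.

Three limitations remain. First, the spin-orbit coupling of NL2 is not included. Second, the exponent $p$ and the relativistic constants have not been evaluated, so the figure of 2.2 ns belongs to the non-relativistic equation. Third, we have not derived (\ref{FP}) as a rigorous limit of the equation of motion. The averaging must fail very close to the threshold and to $L=Z\alpha$, and we do not follow the electron beyond either. However, $\tau$ also bounds the exit time from every compact set of bound orbits, so the escape from the region where averaging applies does not depend on these limits. A stable spinless atom in SED would have to rely on effects beyond the weak-coupling approximation.

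\end{document}
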